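# Pinning at every size: stable closed grain boundaries in the Swift–Hohenberg equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A rotated grain inside a hexagonal pattern can be held against its own line tension by pinning. Numerical continuation in the quadratic-cubic Swift–Hohenberg equation has produced three families of such grains, at one misorientation and in one periodic box. We prove that, for an open set of parameters with $\mu>0$, the same equation on the whole plane has spectrally stable grains of unbounded size, all embedded in a single hexagonal pattern. The misorientation may be any coincidence angle, the shape may approximate any smooth simple closed curve, and the number of stable states grows at least exponentially with the perimeter. In one explicit family the boundary is a ring of exactly $6N$ penta-hepta defects, for every large $N$. The hexagons are lattices of widely separated spots, far from onset.

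*Keywords:* grain boundaries; penta-hepta defect; Swift–Hohenberg equation; pinning; spatial localisation.

## 1. Introduction and Motivation

Grain boundaries separate differently oriented regions of a crystal or pattern. When a boundary closes on itself it encloses a grain with the same bulk free energy as its surroundings, so line tension favours collapse. Such a grain can nevertheless survive if its boundary locks to the underlying lattice. Boyer & Viñals (2002) estimated this pinning force for hexagons by a weakly nonlinear calculation.

Subramanian, Archer, Knobloch & Rucklidge (2021) proposed treating these grains as localised structures on a patterned background. In the quadratic-cubic Swift–Hohenberg equation (SH23) they computed three stable grains, rotated through $30^\circ$ and bounded by rings of penta-hepta defects (PHDs), and followed each around an isola. The analogy with homoclinic snaking suggests that infinitely many grains, of ever larger size, should coexist. A computation in a finite box cannot settle this.

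Existing rigorous results do not settle it either. Haragus & Scheel (2012) constructed straight boundaries between stripes. Martine-La Boissonière, Choksi & Lessard (2022) gave computer-assisted proofs of individual grain boundary states on fixed periodic domains. On the plane, computer-assisted proofs give the existence and, in some cases, the stability of particular patches on a *flat* background (Cadiot, Lessard & Nave, 2024; Cadiot, 2025; Blanco, 2026; Xie, Wu & Xie, 2026). To our knowledge, no closed grain boundary in an infinite hexagonal pattern has been proved to exist for this equation.

Here we construct infinite families of them and prove that they are stable. The parameters and the background are fixed while the grain grows without bound, and no unverified hypothesis or computer calculation is used. Our regime differs from that of the numerical study: the trivial state is unstable, but another flat state is stable, and our hexagons consist of well separated spots on that state.

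Several ingredients are borrowed. Stable spots near the point where a domain wall loses its tension are known from numerical and formal work (Staliunas & Sánchez-Morcillo, 1998; Gomila et al., 2001), and we prove the version we need. Treating spots as particles goes back at least to Aranson et al. (1990), and was justified for infinitely many pulses by Zelik & Mielke (2009). Site energies are standard for lattice defects (Ehrlacher, Ortner & Shapeev, 2016). Grains that share atoms occur in the sticky disc model (Friedrich, Kreutz & Schmidt, 2021), and rings of five–seven pairs in graphene (Cockayne et al., 2011). The main step here is an estimate of the elastic response that is independent of the grain size. It uses the compactness method of Avellaneda & Lin (1987).

Section 2 introduces the model and states the theorem. Section 3 constructs the spot. Section 4 describes the grain boundaries and proves the elastic estimate, and Section 5 turns these configurations into stable equilibria. We end with a summary and some open questions.

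## 2. Model and Methodology

We study

$$u_t=\mu u-(1+\Delta)^2u+Qu^2-u^3\qquad\text{on }\mathbb R^2. \tag{1}$$

A bounded equilibrium $u$ is called *stable* if the second variation of the free energy is positive:

$$\int \big[((1+\Delta)\psi)^2-(\mu+2Qu-3u^2)\psi^2\big]>0$$

for every non-zero, compactly supported $\psi\in H^2$. The $L^2$ spectrum of the linearisation then lies in $(-\infty,0]$. Moreover $u$ is a strict local minimiser of the free energy among perturbations supported in any given bounded set.

Let $\Lambda=\mathbb Z+e^{i\pi/3}\mathbb Z$ and $\Lambda'=e^{i\theta}\Lambda$. We call $\theta\notin\frac\pi3\mathbb Z$ a *coincidence angle* if $\Sigma=\Lambda\cap\Lambda'$ is a two-dimensional lattice. These angles are dense, since $e^{i\theta}=z/\bar z$ with $0\ne z\in\Lambda$ gives $z\Lambda\subset\Sigma$.

A simple polygon $\Omega$ is *admissible* if its vertices lie in $\Sigma$ and its angles lie strictly between $120^\circ$ and $240^\circ$. Up to scale, such polygons approximate every smooth simple closed curve. For an integer $N$, put $\Gamma_N=\partial(N\Omega)$. A *grain configuration* $X=\{p_i\}$ consists of:

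- the points of $\Lambda'$ inside $\Gamma_N$, at distance at least $\frac12$ from it;
- the points of $\Lambda$ outside $\Gamma_N$, at distance at least $\frac12$ from it;
- a set of *pins*, which is any subset of $\Sigma\cap\Gamma_N$ containing at least one of every two consecutive points.

There are at least $2^{cN}$ choices of pins, for some $c>0$.

**Theorem 1.** *There is a non-empty open set of parameters $(\mu,Q)$, with $4.8<\mu<4.9$, for each of which the following holds. Equation (1) has a constant equilibrium $\bar u$, a radial spot $\bar u+U$ and, for an unbounded set of spacings $L$, a stable $L\Lambda$-periodic equilibrium $u_L$ with hexagonal symmetry.*

*(a) Fix a coincidence angle, an admissible polygon and $\varepsilon>0$. There are $L_0$ and $N_0$ such that, for every such spacing $L\ge L_0$, every $N\ge N_0$ and every grain configuration, (1) has a stable equilibrium $u$ with*

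$$\Big\|u-\bar u-\sum_iU(\cdot-Lp_i-v_i)\Big\|_\infty\le\varepsilon,\qquad u(y)-u_L(y)\to0\quad\text{as }|y|\to\infty .$$

*Here $|v_i-v_j|\le\varepsilon$ for neighbouring sites. Different configurations give different equilibria.*

*(b) For $\cos\theta=11/14$, the same holds for a configuration in which $\Gamma_N$ is a regular hexagon of side $N\sqrt7$. In the Delaunay triangulation of the spot centres, exactly $6N$ spots have five neighbours and exactly $6N$ have seven. They alternate around a closed ring, and all other spots have six neighbours.*

The essential point is that $L_0$ does not depend on $N$.

To simplify the equation, set $r_0=\mu-1+Q^2/3$ and replace $u(y)$ by $Q/3+r_0^{1/2}u(r_0^{1/4}y)$. Equilibria then satisfy

$$\Delta^2u+\beta\Delta u+u^3-u=h, \tag{2}$$

$$\beta=2r_0^{-1/2},\qquad h=r_0^{-3/2}\Big(\frac{(\mu-1)Q}{3}+\frac{2Q^3}{27}\Big).$$

Stability is unaffected, and $(\mu,Q)\mapsto(\beta,h)$ is a local diffeomorphism at $Q=0$, $\mu>1$. We work with (2) from now on. For small $h$, its constant solutions near $\pm1$ are denoted by $u_\pm$. The letters $c,C$ denote positive constants that may change from line to line.

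## 3. Walls and spots

**Proposition 2.** *For a non-empty open set of $(\beta,h)$, with $1.013<\beta<1.02$ and $|h|$ as small as we please, (2) has a radial solution $u_-+U$ with $0\neq U\in H^4(\mathbb R^2)$. The operator $\mathcal L=\Delta^2+\beta\Delta+3(u_-+U)^2-1$ is non-negative. Zero is an isolated eigenvalue, with eigenspace spanned by $\partial_1U$ and $\partial_2U$.*

The spot is a large disc bounded by a wall, so we begin with odd solutions of

$$K''''+\beta K''+K^3-K=0,\qquad K(\pm\infty)=\pm1. \tag{3}$$

Until the end of the next proof, norms and inner products are those of $L^2(0,\infty)$. Define

$$E_\beta(K)=\int_0^\infty \tfrac12K''^2-\tfrac\beta2K'^2+\tfrac14(K^2-1)^2 ,$$

and put $q=\beta/2$, $\phi=K'$, $V=3K^2-1$ and $M=-2\partial^2-\beta$. Perturbations with transverse wavenumber $\sqrt t$ are governed by

$$H_t=(\partial^2+q-t)^2+V-q^2=H_0+tM+t^2 .$$

A wall satisfies the first integral

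$$K'K'''-\tfrac12K''^2+\tfrac\beta2K'^2+\tfrac14(K^2-1)^2=0. \tag{4}$$

Integrating (4) shows that its tension is

$$\sigma:=E_\beta(K)=2\|K''\|^2-\beta\|K'\|^2=\langle M\phi,\phi\rangle. \tag{5}$$

**Lemma 3.** *For $1.013\le\beta\le1.02$ there is a smooth family of walls whose tension is strictly decreasing and vanishes at an interior point $\beta_0$. At $\beta_0$ the kernel of $H_0$ is spanned by $\phi$, and $H_t\ge ct^2$ on $L^2(\mathbb R)$ for all $t\ge0$.*

*Proof.* The decimal values below come from ten terms of a power series and from elementary integrals.

*Step 1: an approximate wall.* Solve the differential equation in (3), with $\beta=1.02$, by a series $K_0=\sum e_nx^{2n+1}$. Take $e_0=0.894$ and $e_1=-(\frac14+0.51e_0^2)/(6e_0)$, so that (4) holds. The recurrence is

$$\frac{(2n+5)!}{(2n+1)!}\,e_{n+2}=e_n-1.02(2n+3)(2n+2)e_{n+1}-\sum_{i+j+k=n-1}e_ie_je_k .$$

For $n=1,\dots,9$ it gives

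$$10^ne_n=-1.225970,\ 1.370245,\ -1.329338,\ 1.20570,\ -1.05239,\ 0.8941,\ -0.7440,\ 0.609,\ -0.493 .$$

By induction $|e_n|\le1.4\cdot10^{-n}$ for all $n$, because for $n\ge5$

$$\frac{(2n+5)!}{100\,(2n+1)!}\ge1+0.102(2n+3)(2n+2)+9.8\,n(n+1).$$

On $[0,1.47]$, truncation after $e_9$ therefore changes $K_0$, $K_0'$ and $K_0''$ by less than $10^{-6}$, $10^{-5}$ and $1.3\cdot10^{-4}$.

The series shows that $K_0$ is concave on this interval, that $K_0(1)>0.78$, and that $K_0=1$ at $x_1=1.46326$. Put

$$b=K_0'(x_1)=0.34779,\qquad p=-\frac{K_0''(x_1)}{b}=1.4256,\qquad s=\frac{1.02+p^2}{2}=1.5261 .$$

The errors are below $3\cdot10^{-5}$ in $x_1,b$ and below $10^{-3}$ in $p,s$.

For $x\ge x_1$, redefine $K_0=1+v$, where

$$v''+pv'+sv=0,\qquad v(x_1)=0,\quad v'(x_1)=b .$$

Second derivatives match at $x_1$ by the choice of $p$, and third derivatives match by (4). The tail satisfies $v''''+1.02v''+s^2v=0$ and $-0.016<v<0.144$. Its integrals $I_n=\int_{x_1}^\infty v^n$ are

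$$I_2=\frac{b^2}{2ps}\approx0.02780,\qquad I_3=\frac{2b^3}{3s(2p^2+s)}\approx0.003287,\qquad I_4=\frac{3b^4}{4ps(3p^2+4s)}\approx0.0004134 .$$

Also $\int v'^2=b^2/(2p)$ and $\int v''^2=(p^2+s)b^2/(2p)$. Adding these to the termwise integrals over $[0,x_1]$ gives, to within $2\cdot10^{-4}$,

$$\|K_0'\|^2=0.7264+0.0424,\qquad \|K_0''\|^2=0.2410+0.1510 .$$

In the tail, (4) holds with $\frac12s^2v^2$ as its last term. The argument for (5) then gives

$$E_{1.02}(K_0)=2\|K_0''\|^2-1.02\|K_0'\|^2+(1-\tfrac12s^2)I_2+I_3+\tfrac14I_4\in(-0.0021,\,-0.0005). \tag{6}$$

The residual of $K_0$ in (3) at $\beta=1.02$ vanishes on $[0,x_1]$. Beyond $x_1$ it equals

$$(3v^2-c_1v)+v(v^2-0.0104),\qquad c_1=s^2-2.0104 .$$

The first term has squared norm $9I_4-6c_1I_3+c_1^2I_2<0.00029$. The second has norm at most $0.0104\sqrt{I_2}$. So the residual has norm below $0.019$. Changing $\beta$ by at most $0.007$ adds at most $0.007\|K_0''\|$, and hence the norm is below $0.0234$ for every $\beta$ in our interval.

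*Step 2: the exact wall.* For odd $w\in H^2(\mathbb R)$ put

$$\|w\|_*^2=\|w''\|^2-1.02\|w'\|^2+1.75\|w\|^2 .$$

The corresponding Green's function on the line is

$$g(x)=\frac{e^{-a|x|}}{4a\sqrt{1.75}}\Big(\cos\omega x+\frac a\omega\sin\omega|x|\Big),\qquad a\approx0.63752,\quad\omega\approx0.95731 .$$

Cauchy–Schwarz gives $w(x)^2\le(g(0)-g(2x))\|w\|_*^2$ and $w'(x)^2\le2|g''(0)|\,\|w\|_*^2$. Together with the Fourier symbol, these yield

$$w(x)^2\le\min(0.785x^2,\tfrac13)\|w\|_*^2,\qquad\|w\|\le0.82\|w\|_*,\qquad\|w'\|\le0.785\|w\|_* . \tag{7}$$

Let $K=K_0+w$ with $\|w\|_*\le0.04$. Then $|w|\le\min(0.036x,0.0231)$. Concavity of $K_0$ on $[0,1]$ and $[1,x_1]$, and the lower bound for $v$, give $K\ge\min(\frac23x,0.96)$. Hence

$$V\ge1.75-d(x),\qquad d(x)=\big(\tfrac{11}4-\tfrac43x^2\big)_+ .$$

Direct integration, splitting the first integral at $x=0.65$, gives

$$\int_0^\infty d\,\min(0.785x^2,\tfrac13)<\tfrac12,\qquad\int_0^\infty d\,\frac{x^3}3=\frac{(33/16)^3}{27}<\tfrac13 . \tag{8}$$

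Thus the second variation of $E_\beta$ is at least $\frac12\|\cdot\|_*^2$ throughout this ball. The first variation at $K_0$ has dual norm at most $0.82\times0.0234<0.02$. The energy therefore increases outwards on the sphere $\|w\|_*=0.04$, and has a unique, interior, non-degenerate minimiser $K$. It solves (3), depends smoothly on $\beta$, and satisfies

$$E_\beta(K_0)-0.0004\le\sigma(\beta)\le E_\beta(K_0).$$

Since $E_{1.013}(K_0)-E_{1.02}(K_0)>0.0026$, (6) gives $\sigma(1.013)>0>\sigma(1.02)$. Also $\sigma'=-\frac12\|\phi\|^2<0$.

*Step 3: transverse stability.* Take $\beta=\beta_0$. For $t\ge q$ we have $H_t\ge H_q+(t-q)^2$, so let $0\le t\le q$.

For odd $\psi$, Step 2 and (7) give

$$\langle H_t\psi,\psi\rangle\ge\tfrac12\|\psi\|_*^2-q^2\|\psi\|^2\ge0.4\|\psi\|^2 .$$

Since $\phi(0)>0$, an even $\psi$ can be written as $\psi=\ell\phi+\eta$ with $\ell\in\mathbb R$ and $\eta(0)=\eta'(0)=0$. From $H_0\phi=0$ and $\langle M\phi,\phi\rangle=0$,

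$$\langle H_t\psi,\psi\rangle=\ell^2t^2\|\phi\|^2+2\ell t\langle(M+t)\phi,\eta\rangle+\langle H_t\eta,\eta\rangle. \tag{9}$$

Put $\mathcal D=\partial^2+q-t$. Variation of constants gives $\eta(x)^2\le\frac13x^3\|\mathcal D\eta\|^2$. By (8),

$$\langle H_t\eta,\eta\rangle\ge\tfrac23\|\mathcal D\eta\|^2+1.489\|\eta\|^2 . \tag{10}$$

To estimate the cross term in (9), define $\tilde\phi\in H^2(0,\infty)$ by

$$\tilde\phi=b+pb(x_1-x)-\tfrac18(x_1-x)^2\quad(x\le x_1),\qquad\tilde\phi=v'\quad(x\ge x_1).$$

Termwise integration gives $\|K_0'-\tilde\phi\|^2\approx0.0078<0.09^2$. Since $\|w'\|\le0.032$, we have $\|\phi-\tilde\phi\|\le0.122$.

Next, $\|2\tilde\phi''+\tau\tilde\phi\|^2$ is convex in $\tau$. Listing its inner and outer parts separately, it is approximately $0.059+0.623$ at $\tau=0.5$ and $0.053+0.702$ at $\tau=1.02$. As $\beta-t$ lies between these values of $\tau$, we get $\|(M+t)\tilde\phi\|\le0.88$.

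On $\phi-\tilde\phi$ we use $M+t=-2\mathcal D-t$ and integrate by parts. This gives

$$|\langle(M+t)\phi,\eta\rangle|\le(0.88+0.51\times0.122)\|\eta\|+0.244\|\mathcal D\eta\| .$$

By (10) and Cauchy–Schwarz, the square of the right side is at most $0.69\langle H_t\eta,\eta\rangle$. On the other hand,

$$\|\phi\|^2\ge(0.876-0.032)^2>0.71 .$$

So (9) is at least $c(\ell^2t^2+\|\eta\|^2)$, which proves the lemma. ∎

*Proof of Proposition 2.* Let $\lambda(t,\beta)$ be the lowest eigenvalue of $H_t$. It is simple and smooth near $(0,\beta_0)$. By (5), $\partial_t\lambda(0,\beta)$ has the sign of $\sigma(\beta)$. By Lemma 3, $\partial_t^2\lambda(0,\beta_0)>0$.

Choose a small $t_0$, and then a small closed interval $I$ around $\beta_0$, such that for $\beta\in I$ we have $\partial_t^2\lambda\ge c$ when $|t|\le t_0$, and $H_t\ge c$ when $t\ge t_0$.

*Localisation.* Let $R$ be large and $z=r-R$. Consider a radial potential $V_R$ with $\sup_r|V_R(r)-V(z)|\to0$ as $R\to\infty$, uniformly for $\beta\in I$. On functions $r^{-1/2}\psi(z)e^{in\vartheta}$, the operator $\Delta^2+\beta\Delta+V_R$ acts as

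$$\mathcal L_n=\Big(\partial_z^2+q-t_n\frac{R^2}{r^2}\Big)^2+V_R-q^2,\qquad t_n=\frac{n^2-\frac14}{R^2}.$$

Extend the coefficients $R^2/r^2$ and $V_R$ from $|z|\le\sqrt R$ to the whole line, so that they converge to $1$ in $C^2$ and to $V$ uniformly. With $t$ in place of $t_n$, call the resulting operator $\hat H_t$.

For $|t|\le t_0$, analytic perturbation theory shows that the lowest eigenvalue $\hat\lambda(t,\beta)$ converges to $\lambda$ together with its $t$-derivatives. It is separated from the rest of the spectrum by a uniform gap, and its eigenfunction decays exponentially, uniformly in $R$. For $t\ge t_0$ we have $\hat H_t\ge c$. This follows from convergence for bounded $t$, and from the squared term for large $t$.

Now take a quadratic partition of unity with one part supported in $|z|\le\sqrt R$ and the other in $|z|\ge\frac12\sqrt R$. In the second region $V_R-q^2\ge1$, and the commutator errors are of relative size $O(R^{-1/2})$. It follows that $\mathcal L_n\ge c$ if $t_n\ge t_0$. If $t_n<t_0$, the same bound holds on a subspace of codimension one. Using the cut-off eigenfunction of $\hat H_{t_n}$ as an approximate eigenfunction, we find that the lowest eigenvalue of $\mathcal L_n$ is then

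$$\hat\lambda(t_n,\beta)+O(e^{-c\sqrt R}). \tag{11}$$

*Existence.* Cut $K$ off to a function $\tilde K$ that equals $\pm1$ for $\pm z\ge R/2$. We seek $h$ and a radial $w$ such that

$$u=\tfrac12(u_++u_-)-\tfrac12(u_+-u_-)\tilde K(z)+w$$

solves (2). Divide the $L^2(\mathbb R^2)$ and $H^4(\mathbb R^2)$ norms by $\sqrt R$. At $(w,h)=(0,0)$ the residual is $O(1/R)$, and its $h$-derivative is $\frac32(\tilde K^2-1)$.

By localisation, the radial linearisation has exactly one small eigenvalue, with eigenfunction close to $\phi$. Require $w$ to be orthogonal to that eigenfunction. Since $\int_{\mathbb R}\frac32(K^2-1)\phi=-2$, the linearisation in $(w,h)$ then has a uniformly bounded inverse.

In these norms $\|w\|_\infty\le C\sqrt R\,\|w\|_{H^4}$. The nonlinear terms therefore have Lipschitz constant $O(R^{-1/2})$ on a ball of radius $C/R$. Contraction gives a solution, continuous in $\beta\in I$, with $h=O(1/R)$ and $\|w\|_\infty=O(R^{-1/2})$.

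*Stability.* Apply the localisation to $V_R=3u^2-1$. For large $R$, the derivative $\partial_t\hat\lambda(t_1,\beta)$ has opposite signs at the two ends of $I$. Choose $\beta$ so that it vanishes. Then

$$\hat\lambda(t,\beta)\ge\hat\lambda(t_1,\beta)+c(t-t_1)^2\qquad(|t|\le t_0).$$

Translation invariance gives $\mathcal L_{\pm1}$ a zero eigenvalue, so $\hat\lambda(t_1,\beta)=O(e^{-c\sqrt R})$ by (11). For $n\neq\pm1$ we have $|t_n-t_1|\ge R^{-2}$, and hence $\mathcal L_n\ge cR^{-4}$.

Fix one large $R$. The radial linearisation is invertible, so the spot persists for nearby $(\beta,h)$. The spectral gap and the two translation modes persist with it. ∎

By (2), these parameters correspond to $4.8<\mu<4.9$ and small $Q$.

## 4. Penta-hepta defects and grain boundaries

We first construct the configuration of Theorem 1(b). Use coordinates in which $(x,y)$ has squared length $(x^2+3y^2)/28$. Let $\Lambda'$ be generated by $(5,1)$ and $(1,3)$, and let $\Lambda$ be its mirror image in $y=0$. Then $\cos\theta=11/14$, and $(14,0)\in\Sigma$ has length $\sqrt7$.

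Consider first a straight boundary along $y=0$, with $\Lambda'$ above it and all pins kept. One period contains the sites

$$\mathsf P=(0,0),\quad \mathsf A=(1,3),\quad \mathsf B=(6,4),\quad \mathsf C=(10,2),\quad \mathsf P'=(14,0)$$

and their mirror images, which we denote by bars. Add one site $\mathsf S=(6,0)$ in each period. The gap between the two lattices is then filled by the following triangles and their mirror images.

| Triangle | $28\times$ squared side lengths |
|---|---|
| $\mathsf{PSA}$ | 36, 52, 28 |
| $\mathsf{SAB}$ | 52, 28, 48 |
| $\mathsf{SBC}$, $\mathsf{SC\bar C}$, $\mathsf{P'C\bar C}$ | 48, 28, 28 |

All these triangles are acute, so this is the unique Delaunay triangulation. The site $\mathsf S$ has seven neighbours: $\mathsf P$, and $\mathsf A,\mathsf B,\mathsf C$ with their mirror images. Each pin has five neighbours, and every other site has six.

Now use this structure along each side of a regular hexagon of side $N\sqrt7$, traversed anticlockwise, with pins at the corners. The rays from $\mathsf P$ through $(1,3)$ and $(-4,2)$ are unions of edges, and they bound a $60^\circ$ wedge of perfect lattice. A corner is obtained from the straight boundary by removing this wedge on the inside and inserting a copy of it next to its mirror image on the outside. No coordination number changes and all triangles stay acute. The result is a ring of $6N$ PHDs.

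From now on $X$ is either this configuration or a grain configuration. We assume $N\ge N_0$. Constants may depend on $\theta$ and $\Omega$, but not on $N$ or on the pins.

Distinct sites of $X$ are at least distance $1$ apart, and we call pairs at distance exactly $1$ *bonds*. Up to translation, only finitely many patterns occur in a disc of given radius. Hence all other distances are at least $1+c$.

Every point of the plane lies within distance $3$ of $X$, so a Delaunay triangulation of $X$ is uniformly shape regular. We fix one; it contains all bonds. We identify a field $v:X\to\mathbb R^2$ with its piecewise affine interpolant, and write $Dv$ for its differences along edges. Let $\hat e$ be the unit vector along an edge $e$, and define

$$a(v,\psi)=\sum_{\text{bonds }e}(\hat e\cdot D_ev)(\hat e\cdot D_e\psi).$$

Unmarked norms of edge fields are $\ell^2$ norms.

**Lemma 4.** *If $Dv\in\ell^2$, then $a(v,v)\ge c\|Dv\|^2$.*

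*Proof.* Fix a triangle, and suppose that $\hat e\cdot D_ev=0$ for all bonds in a disc of large fixed radius around it. We claim that $v$ is an infinitesimal rigid motion on the triangle. This is clear away from $\Gamma_N$. Otherwise, for $N\ge N_0$, the disc meets only one side or two adjacent sides.

In either grain, the sites at depth at least $2$ belong to an edge-connected union of unit triangles. So $v$ is a single rigid motion on them.

Each lattice also has two adjacent unit vectors along which the depth increases by at least $c$. Indeed, the directions that have positive product with the normals of both sides form an open sector wider than $120^\circ$. For the hexagon the sector is exactly $120^\circ$ wide, but its edges are not lattice directions. Every shallow site is thus attached to deeper sites by two non-parallel bonds. By induction it follows the rigid motion of its grain.

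A pin that is not a corner is attached in this way to both grains. Two such pins lie nearby, so the two rigid motions agree. A corner pin is attached in this way to at least one grain, and $\mathsf S$ is attached to $\mathsf C$ and $\bar{\mathsf C}$. This proves the claim.

There are finitely many local patterns. The symmetric gradient of $v$ on each triangle is therefore bounded by a constant times the nearby bond strains. Summing over triangles and applying Korn's inequality on $\mathbb R^2$ proves the lemma. ∎

For an edge field $g\in\ell^2$, define $Pg=Dv$, where $a(v,\psi)=\langle g,D\psi\rangle$ for all finitely supported $\psi$. By Lemma 4, $P$ is bounded and self-adjoint on $\ell^2$.

This bound is not enough, because an error distributed along $\Gamma_N$ has $\ell^2$ norm proportional to $\sqrt N$. We need the following weighted estimate. Here $\langle y\rangle=(1+|y|^2)^{1/2}$, and edges are identified with their midpoints.

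**Lemma 5.** *For all $z\in\mathbb R^2$ and either choice of sign,*

$$\|\langle\cdot-z\rangle^{\pm5/8}Pg\|\le C\|\langle\cdot-z\rangle^{\pm5/8}g\| .$$

*Proof.* Let $B_\rho$ denote the disc of radius $\rho$ about $z$. Suppose that $a(v,\psi)=0$ for all $\psi$ supported in $B_\rho$. We first show that

$$\|Dv\|_{B_r}\le C(r/\rho)^{3/4}\|Dv\|_{B_\rho}\qquad(1\le r\le\rho). \tag{12}$$

For a scalar cut-off $\chi$,

$$a(\chi v,\chi v)-a(v,\chi^2v)=\sum_{\text{bonds }e=ij}(\chi_i-\chi_j)^2(\hat e\cdot v_i)(\hat e\cdot v_j).$$

With Lemma 4, this gives the Caccioppoli inequality

$$\|Dv\|_{B_r}\le Cr^{-1}\|v-v_0\|_{L^2(B_{3r})}\qquad(C\le r\le\rho/3), \tag{13}$$

for any constant $v_0$.

Consider any sequence of configurations, centres and solutions with $\rho\to\infty$ and $\|Dv\|_{B_\rho}=1$. After subtracting constants and passing to a subsequence, $v(z+\rho y)$ converges on $|y|<\frac12$ to a limit $v_\infty$, weakly in $H^1$ and strongly in $L^2$.

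On a unit equilateral triangle, the sum over the three bonds is

$$\tfrac38\big(\operatorname{div}v\,\operatorname{div}\psi+2\nabla^{\rm sym}v:\nabla^{\rm sym}\psi\big),$$

whatever the orientation of the triangle. The two grains therefore have the same elastic tensor. Only $O(\rho)$ other triangles lie in $B_\rho$. Against a smooth test function varying on the scale $\rho$ they contribute $O(\rho^{-1/2})$, and the interpolation error is $O(\rho^{-1})$.

Hence $v_\infty$ solves the constant coefficient Lamé system, and $|\nabla v_\infty|\le C$ on $|y|\le\frac14$. For small $\tau$, (13) now gives $\limsup\|Dv\|_{B_{\tau\rho}}\le C_1\tau$, with $C_1$ independent of $\tau$ and of the sequence.

Fix $\tau$ with $C_1\tau<\tau^{3/4}$. Then $\|Dv\|_{B_{\tau\rho}}\le\tau^{3/4}\|Dv\|_{B_\rho}$ whenever $\rho$ exceeds a uniform threshold. Iteration gives (12).

Let $\Pi_j$ be restriction to the set $2^j\le\langle\cdot-z\rangle<2^{j+1}$. Then

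$$\|\Pi_jP\Pi_k\|\le C\,2^{-3|j-k|/4}.$$

For $j\le k$ this follows from (12) and the boundedness of $P$. For $j>k$ it follows by self-adjointness. Since $\frac58<\frac34$, Schur's test completes the proof. ∎

We shall use the two norms

$$\|g\|_-=\sup_z\|\langle\cdot-z\rangle^{-5/8}g\|,\qquad\|g\|_+=\|\langle\cdot\rangle^{5/8}g\| .$$

They satisfy $\|g\|_\infty\le\|g\|_-\le\|g\|_+$. Both $P$ and matrices with exponential off-diagonal decay are bounded in each norm. The length of $\Gamma_N$ in any disc of radius $r$ is at most $Cr$, and $\frac54>1$. Therefore

$$\big\|e^{-c\operatorname{dist}(\cdot,\Gamma_N)}\big\|_-\le C\qquad\text{independently of }N. \tag{14}$$

If $\|Dv\|_+<\infty$, Poincaré's inequality on dyadic discs and annuli shows that $v$ tends to a constant, with error at most $C\langle p\rangle^{-1/2}\|Dv\|_+$ at the site $p$. We always take this constant to be zero.

## 5. To shrink or not to shrink

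We now place a spot near each site of $LX$ and show that the forces on the spots can be balanced. Fix parameters as in Proposition 2, and measure $u$ from $u_-$. Then (2) becomes

$$Au=f(u),\qquad A=\Delta^2+\beta\Delta+m,\qquad f(u)=-3u_-u^2-u^3,$$

where $m=3u_-^2-1>\beta^2/4$. Let $F(u)=\int_0^uf$. Define $k=\kappa+i\alpha$, with $\kappa,\alpha>0$, by $k^2=\beta/2+i\sqrt{m-\beta^2/4}$.

**The pair potential.** The profile $U(r)$ solves a linear fourth order equation whose coefficients tend to constants. The limiting exponents are $\pm\alpha\pm i\kappa$. Perron's theorem (Coppel, 1965) states that the exponential growth rate of any non-zero solution of such a system is the real part of a limiting exponent. So $(U,U',U'',U''')$ decays at exactly the rate $\alpha$. In particular, $U$ and its derivatives are $O(e^{-\alpha'r})$ with $\alpha'=0.95\alpha$.

The Green's function of $A$ is $G=\operatorname{Re}H_0^{(1)}(kr)/(4\operatorname{Im}k^2)$. Let $g$ be smooth, radial and $O(e^{-1.8\alpha r})$ together with its derivatives. The addition formula for Bessel functions gives

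$$G*g=\frac{\operatorname{Re}[\hat g\,H_0^{(1)}(kr)]}{4\operatorname{Im}k^2}+O(e^{-1.8\alpha r}),\qquad\hat g=\int g(y)J_0(k|y|)\,dy ,$$

and this expansion can be differentiated. Since $U=G*f(U)$ decays at exactly the rate $\alpha$, we have $\widehat{f(U)}\ne0$.

Define the radial pair potential $\Phi=-f(U)*U=-G*f(U)*f(U)$. Its leading coefficient is proportional to $\widehat{f(U)}^{\,2}$. Hence, for some complex $C_0\ne0$ and $j\le3$,

$$\Phi^{(j)}(r)=r^{-1/2}e^{-\alpha r}\big(\operatorname{Re}[C_0(ik)^je^{i\kappa r}]+o(1)\big). \tag{15}$$

**Reduction to the spot positions.** Let $Z=\chi_0\nabla U$, where $\chi_0\ge0$ is a smooth radial cut-off such that the matrix $\langle Z,\nabla U\rangle$ is invertible. Given centres $x_i$, write $U_i=U(\cdot-x_i)$, $Z_i=Z(\cdot-x_i)$ and $S=\sum U_i$.

**Lemma 6.** *Suppose the centres are separated by a sufficiently large distance $d_0$. Then there are a unique uniformly small $w$ and bounded multipliers $\xi_i\in\mathbb R^2$ such that $u=S+w$ satisfies*

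$$Au-f(u)=\sum_i\xi_i\cdot Z_i,\qquad\langle u,Z_i\rangle=0. \tag{16}$$

*The solution is smooth in the centres and equivariant under isometries. There is $\gamma>0$ such that the following bounds hold in $H^2$ of the unit disc about any point $y$.*

1. *The function $w$ and its first two derivatives with respect to the centres are $O(e^{-\alpha'd_0})$.*
2. *Any such derivative involving $x_j$ is also $O(e^{-\gamma|y-x_j|})$.*
3. *If two configurations agree within distance $\rho$ of $y$, their corrections $w$, and the first derivatives of these, differ by $O(e^{-\gamma\rho})$.*

*Proof.* By Proposition 2, $\mathcal L$ is coercive on functions orthogonal to $Z$, and $A$ is coercive on all of $H^2$. A quadratic partition of unity on the scale $d_0$ shows that $A-f'(S)$ is uniformly coercive on functions orthogonal to every $Z_i$. Therefore

$$(w,\xi)\mapsto\Big((A-f'(S))w-\sum_i\xi_i\cdot Z_i,\ (\langle w,Z_i\rangle)_i\Big)$$

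has a uniformly bounded inverse from $H^{-2}\times\ell^2$ to $H^2\times\ell^2$.

Conjugation by $e^{\pm\gamma_0\langle\cdot-y\rangle}$ changes this operator by $O(\gamma_0)$. For small $\gamma_0$ the inverse is thus bounded with these weights. Summing over unit squares shows that it is also bounded in uniformly local norms.

The data in the equation for $w$ are $AS-f(S)$ and $\langle S,Z_i\rangle$. These and their derivatives are $O(e^{-\alpha'd_0})$. The implicit function theorem gives the solution and property 1, and uniqueness gives equivariance.

Differentiating with respect to $x_j$ produces data that decay exponentially away from $x_j$. This gives property 2.

For property 3, subtract the two problems (16). The difference solves a small perturbation of the linear problem above, with bounded data supported at distance at least $\rho/3$ from $y$. The weighted estimate gives the bound. The differentiated problems are treated in the same way. ∎

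**Site energies.** Take $x_i=Lp_i+v_i$ with $\|Dv\|_\infty\le1$. Any two sites are joined by a path of at most $C|p_i-p_j|$ edges, so $|x_i-x_j|\ge(L-C)|p_i-p_j|$. Put

$$\delta=L^{-1/2}e^{-\alpha L}.$$

From here on, $o(1)$ refers to $L\to\infty$ and is uniform in $N$, the pins and $v$.

Up to a divergence, the energy density of $u=S+w$ equals

$$\sum_i\big[\tfrac12U_if(U_i)-F(U_i)\big]-\tfrac12\sum_{i\ne j}f(U_i)U_j+\varrho ,$$

where

$$\begin{aligned}\varrho={}&-\Big[F(S)-\sum_iF(U_i)-\sum_{i\ne j}f(U_i)U_j\Big]+(AS-f(S))w\\&+\tfrac12(\Delta w)^2-\tfrac\beta2|\nabla w|^2+\tfrac m2w^2-\big[F(S+w)-F(S)-f(S)w\big].\end{aligned}$$

Each monomial in the first bracket of $\varrho$ contains three distinct spots, or the squares of two. The distances from any point to three distinct centres sum to at least $\frac32(L-C)$. With Lemma 6, this shows that $\varrho$ and its first two derivatives with respect to the centres are $O(e^{-1.4\alpha L})$ in $L^1$ of each unit disc.

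Fix a smooth, compactly supported, radial $\chi\ge0$ that is positive for $|y|\le4$. Define

$$\chi_i(y)=\frac{\chi((y-x_i)/L)}{\sum_j\chi((y-x_j)/L)},\qquad\mathcal E_i=\frac12\sum_{j\ne i}\Phi(|x_i-x_j|)+\int\chi_i\varrho\,dy .$$

The sum $\mathcal E=\sum\mathcal E_i$ is formal, but its derivatives in finitely supported directions converge absolutely. They are the derivatives of the free energy of $u$:

$$\partial_{x_j}\mathcal E=\langle Au-f(u),\partial_{x_j}u\rangle. \tag{17}$$

Differentiating the constraints in (16) shows that $\langle Z_i,\partial_{x_j}u\rangle=0$ for $i\ne j$. For $i=j$ this matrix equals $-\langle Z,\nabla U\rangle+o(1)$ and is invertible. By (16) and (17), *every critical point of $\mathcal E$ has $\xi=0$, and so is an equilibrium.*

Let $\mathcal R_i$ be $\mathcal E_i$ with its bond terms removed. Unbonded sites are at least $1+c$ apart. Combining this with (15), the bound on $\varrho$ and property 2 gives

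$$|\partial_{x_j}\mathcal R_i|\le o(1)\,\delta e^{-|p_j-p_i|},\qquad|\partial_{x_j}\partial_{x_l}\mathcal R_i|\le o(1)\,\delta e^{-|p_j-p_i|-|p_l-p_i|}. \tag{18}$$

Here the smallness of $\varrho$ is used for sites within a fixed distance of $p_i$, and property 2 for all others.

Each $\mathcal E_i$ is invariant under translations. Therefore

$$\mathcal E'[\psi]=\sum_{i,j}\partial_{x_j}\mathcal E_i\cdot(\psi_j-\psi_i),\qquad\mathcal E''[\varphi,\psi]=\sum_{i,j,l}\partial_{x_j}\partial_{x_l}\mathcal E_i\,[\varphi_j-\varphi_i,\psi_l-\psi_i]. \tag{19}$$

**The background.** For the perfect lattice $L\Lambda$, rotational symmetry forces $\xi=0$. This defines the equilibrium $u_L$.

Let $s^0(p)=\partial_{x_p}\mathcal E_0$ in this lattice. By hexagonal symmetry, the stress $\sum_ps^0(p)\otimes p$ is a multiple of the identity. By (18) the multiple is $\frac32\Phi'(L)+o(\delta)$, and it is continuous in $L$. The oscillation in (15) provides an unbounded set of spacings at which

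$$\sum_ps^0(p)\otimes p=0,\qquad\Phi'(L)=o(\delta),\qquad\Phi''(L)\ge c\delta. \tag{20}$$

These are the spacings in Theorem 1.

Use (15), (18) and (20), and write each difference in (19) as a sum along a path of edges. This gives

$$\frac{\mathcal E''[\varphi,\psi]}{\Phi''(L)}=a(\varphi,\psi)+\langle T(v)D\varphi,D\psi\rangle,\qquad|T_{ee'}(v)|\le\big(C\|Dv\|_\infty+o(1)\big)e^{-c|e-e'|}. \tag{21}$$

The next lemma shows that the unbalanced forces come from a stress concentrated near the grain boundary.

**Lemma 7.** *At $v=0$ we have $\mathcal E'[\psi]=\Phi''(L)\langle g,D\psi\rangle$, where $|g_e|\le o(1)\,e^{-c\operatorname{dist}(e,\Gamma_N)}$.*

*Proof.* Put $s_{ij}=\partial_{x_j}\mathcal E_i$. By (18) and (20), $|s_{ij}|\le o(1)\delta e^{-|p_j-p_i|}$.

Choose a basis of unit vectors $\mathbf e_1,\mathbf e_2$ in each lattice. For two sites of the same grain, write $p_j-p_i=n_1\mathbf e_1+n_2\mathbf e_2$. Expand $\psi_j-\psi_i$ in (19) along the path of $n_1$ steps $\mathbf e_1$ followed by $n_2$ steps $\mathbf e_2$, provided this path stays in the grain. For all other pairs, use any path of at most $C|p_j-p_i|$ edges. This defines $g$ and gives $|g_e|=o(1)$.

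Let $e$ lie at a large distance $\rho$ from $\Gamma_N$. Pairs with $|p_j-p_i|\ge\rho/C$ contribute $o(1)e^{-c\rho}$ to $g_e$. The remaining pairs whose paths contain $e$ lie at depth at least $\rho/2$ in one grain, and use the lattice path. By property 3 of Lemma 6, replacing their $s_{ij}$ by the perfect lattice values changes $g_e$ by $o(1)e^{-c\rho}$.

If $e$ has direction $\mathbf e_l$, the signed number of translates of the path for $p$ that contain $e$ is $n_l(p)$. Up to the same error, the coefficient of $e$ is therefore $\sum_pn_l(p)s^0(p)/\Phi''(L)$. Since $n_l$ is linear in $p$, this vanishes by (20), in either grain. Edges in the third direction lie on none of these paths. ∎

*Proof of Theorem 1.* Fix a small $\varepsilon_1>0$, and consider

$$\mathcal B=\{v:\ \|Dv\|_+<\infty,\ \ \|Dv\|_-\le\varepsilon_1,\ \ v\to0\text{ at infinity}\}.$$

This set is complete in the metric $\|D(v-v')\|_+$. For $v\in\mathcal B$, define $\Psi(v)$ by

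$$a(\Psi(v),\psi)=a(v,\psi)-\frac{\mathcal E'(Lp+v)[\psi]}{\Phi''(L)}$$

for all finitely supported $\psi$. By Lemma 7 and (21),

$$D\Psi(0)=-Pg,\qquad D\Psi(v)-D\Psi(v')=-P\int_0^1T\big(v'+t(v-v')\big)D(v-v')\,dt .$$

By Lemma 5, if $\varepsilon_1$ is small and $L$ is large, then $\Psi$ has Lipschitz constant at most $\frac12$ in both norms. Moreover $\|D\Psi(0)\|_+$ is finite, and (14) gives $\|D\Psi(0)\|_-=o(1)$ *uniformly in $N$*.

Thus $\Psi$ maps $\mathcal B$ into itself once $L\ge L_0$, with $L_0$ independent of $N$. Its fixed point is a critical point of $\mathcal E$, and so gives an equilibrium $u$. It satisfies $\|Dv\|_\infty=o(1)$ and $\|w\|_\infty=o(1)$. Since $v\to0$ at infinity, Lemma 6 gives $u-u_L\to0$.

For stability, let $\mathcal L_u=A-f'(u)$. By (21) and Lemma 4,

$$\mathcal E''[\varphi,\varphi]\ge c\delta\|D\varphi\|^2 .$$

Let $\psi\in H^2(\mathbb R^2)$ have compact support. The matrix $\langle Z_i,\partial_{x_j}u\rangle$ is block diagonal with invertible blocks. So there is a finitely supported $\varphi$ such that

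$$\psi=\dot u+\psi^\perp,\qquad\dot u=\sum_j\varphi_j\cdot\partial_{x_j}u,\qquad\langle\psi^\perp,Z_i\rangle=0\ \text{ for all }i .$$

Differentiating (16) at $\xi=0$ shows that $\mathcal L_u\dot u$ is a combination of the $Z_i$. It is therefore orthogonal to $\psi^\perp$. Differentiating (17) shows that $\langle\mathcal L_u\dot u,\dot u\rangle=\mathcal E''[\varphi,\varphi]$. With the coercivity established in the proof of Lemma 6, we obtain

$$\langle\mathcal L_u\psi,\psi\rangle\ge c\delta\|D\varphi\|^2+c\|\psi^\perp\|_{H^2}^2 .$$

The right side is positive unless $\psi=0$. The same argument with $X=\Lambda$ proves that $u_L$ is stable.

The field $u$ determines its spot centres up to $o(1)$. The edge vectors of $X$ belong to a finite set, and can be read off from $(x_j-x_i)/L$, starting from infinity. Different configurations therefore give different equilibria.

In case (b), the displaced triangles remain acute for large $L$. They still form the Delaunay triangulation, so the coordination numbers are those found in Section 4. Undoing the scaling in (2) completes the proof. ∎

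## 6. Conclusion and future work

We have shown that SH23 supports infinitely many stable grains in a single hexagonal background at fixed parameters. They exist for a dense set of misorientations and shapes, and their number grows at least exponentially with the perimeter. The pins make the boundary rigid. Because hexagonal elasticity is isotropic, the two grains then behave as a single elastic medium on large scales. Small errors along the boundary therefore do not accumulate, however long it is.

The theorem does not validate the particular states computed by Subramanian et al. (2021). Those have closely packed peaks and no stable flat state, whereas our construction relies on one. We also do not follow our solutions around isolas. The following questions remain open.

- Do grains of unbounded size persist when the spacing is reduced to the preferred wavelength and $\mu$ approaches onset?
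- Can angles without a coincidence lattice, such as exactly $30^\circ$, be treated uniformly in the grain size?
- Are states with different sets of pins connected by snaking branches, or do they lie on separate isolas?
- Does spectral stability imply nonlinear stability on the plane, where the elastic modes leave no spectral gap?
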